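\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\lle}{\le_{\mathrm{lex}}}
\newcommand{\llt}{<_{\mathrm{lex}}}
\newcommand{\lge}{\ge_{\mathrm{lex}}}
\newcommand{\Teq}{\equiv_{\mathrm T}}
\newcommand{\Tle}{\le_{\mathrm T}}
\newcommand{\RR}{\mathscr R}
\newcommand{\PP}{\mathscr P}

\title{A Short Construction of a Nonextendable Properly $3$-REA Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The $n$-REA sets of Jockusch and Shore \cite{JS} are obtained by iterating
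relative enumeration. The $1$-REA sets are the r.e.\ sets, and the $(n+1)$-REA
sets are the joins $A\oplus W_e^A$ with $A$ an $n$-REA set. A further step of
the iteration need not raise the level of the degree, and the following terms
describe when it does.

\begin{definition}
An $n$-REA set is \textbf{properly $n$-REA} if its Turing degree contains no
$m$-REA set with $m<n$. Such a set $A$ \textbf{can be extended} to a properly
$(n+1)$-REA set if $A\oplus W_e^A$ is properly $(n+1)$-REA for some $e$.
\end{definition}

Every properly $n$-REA set can be extended when $n=1$, by Soare and Stob
\cite{SS}, and when $n=2$, by Cholak and Hinman \cite{CH}. Cholak and Gerdes
\cite{CG} showed that the pattern stops there.

\begin{theorem}[Cholak and Gerdes]\label{thm:main}
Some properly $3$-REA set $A\in\Delta^0_2$ cannot be extended to a properly
$4$-REA set.
\end{theorem}

We give a short, self-contained proof. It keeps the basic plan of \cite{CG}: a
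finite injury construction in which each diagonalization requirement makes
repeated attempts until two of them agree, and then switches back and forth
between those two. The idea of ranking attempts by the order in which numbers
are enumerated also comes from \cite{CG}.

Most of the work in \cite{CG} lies in building, alongside $A$, a $3$-REA copy of
each $A\oplus W_i^A$ together with reductions in both directions. This is
directed by a recursively nested family of strategies. We avoid that work in two
ways. First, our construction builds a single function, and no copies or
reductions. The three levels of each copy are read off afterwards, and the top
level is a left cut, which needs no coding. Second, each attempt is summarized
by one word from a finite set. Agreement then comes from the familiar device of
taking the leftmost word that occurs infinitely often.

Section~\ref{sec:background} gives a criterion for a degree to be $3$-REA, and
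Section~\ref{sec:overview} explains the strategies informally. The construction
is in Section~\ref{sec:full} and its verification in
Section~\ref{sec:verification}.

\section{Background}\label{sec:background}

\subsection{Notational Conventions}

Sets are identified with their characteristic functions, and oracles may be
functions in $\omega^\omega$. A computation with subscript $s$ takes at most $s$
steps and queries its oracle only below $s$. A computation from a finite oracle
queries only its domain. For binary strings $\alpha,\beta$, of possibly
different lengths, $\alpha\oplus\beta$ is the finite function sending $2x$ to
$\alpha(x)$ and $2x+1$ to $\beta(x)$. We put
$J^g=\{\langle i,z\rangle : z\in W_i^g\}$, with stage $s$ approximation $J^g_s$.

We write $\preceq$ for ``is an initial segment of'' and $\lle$ for the
lexicographic order on $\omega^{<\omega}$, in which a string precedes its proper
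extensions. Thus
\begin{equation}\label{eq:lex}
\text{if $u\llt w$ and $u\not\preceq w$, then $v\llt w$ for every $v\succeq u$.}
\end{equation}

\subsection{$3$-REA Degrees}

Let $(Z_t)_{t\in\omega}$ be a computable sequence of finite sets converging
pointwise to $Z$.

\begin{definition}
A stage $s$ \textbf{decides} a number $\nu$ if either $\nu\in Z_s\cap Z$, or
$\nu\notin Z_t$ for all $t\ge s$.
\end{definition}

The next lemma combines two classical ideas. One is Lachlan's observation that
d.r.e.\ sets have $2$-REA degree. The other is the replacement of a real by its
left cut, as in \cite{J}.

\begin{lemma}\label{lem:criterion}
A function $X\in\omega^\omega$ has $3$-REA degree if both of the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given $\nu$ and $t$, $X$ can compute a stage $s\ge t$ that decides $\nu$.
\item Some set $S$ of strings, r.e.\ in $Z$, contains infinitely many initial
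segments of $X$ and satisfies $\sigma\lle X\res|\sigma|$ for all $\sigma\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $L=\{\langle\nu,t\rangle : \nu\in Z_{t'}\text{ for some }t'\ge t\}$ is
r.e. Since $\nu\notin Z$ iff $\langle\nu,t\rangle\notin L$ for some $t$, the
complement $\overline Z$ is r.e.\ in $L$. If $s\ge t$ decides $\nu$, then
$\nu\in Z$ iff $\nu\in Z_s$, and $\langle\nu,t\rangle\in L$ iff $\nu\in Z_{t'}$
for some $t'\in[t,s]$. So $L\oplus\overline Z\Tle X$ by (a).

Let $C=\{\tau:\tau\lle X\res|\tau|\}$. Then $C\Teq X$, because $X(n)$ is the
least $m$ with $(X\res n)^\frown(m+1)\notin C$. By (b), $\tau\in C$ iff
$\tau\lle\sigma\res|\tau|$ for some $\sigma\in S$ with $|\sigma|\ge|\tau|$.
Hence $C$ is r.e.\ in $Z$, and $(L\oplus\overline Z)\oplus C$ is a $3$-REA set
of the same degree as $X$.
\end{proof}

\section{Construction Overview}\label{sec:overview}

Only the degree of $A$ matters, so we build a $\Delta^0_2$ function
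$f\in\omega^\omega$ and choose $A$ in its degree at the end. Let $e$ index the
quadruples $(U,V,\Phi,\Psi)$, where $U$ is an r.e.\ set, $V$ is an r.e.\
operator, and $\Phi,\Psi$ are Turing functionals. The requirements are
\begin{align*}
\PP_i:&\quad f\oplus W_i^f\text{ has $3$-REA degree},\\
\RR_e:&\quad \Phi(f)\ne U\oplus V^U\ \text{ or }\ \Psi(U\oplus V^U)\ne f.
\end{align*}

\subsection{Overview of $\RR_e$}

We use the diagonalization of \cite{CG}, which belongs to the family of
arguments in \cite{SS,CH}. Pick a witness $c$ and let $f(c)$ take the values
$j,k,j,k$ in turn, where $j\ne k$. Before each change, wait until the two
reductions appear correct at $c$. A $2$-REA set can follow two such changes but
not three. Any two values will serve, so we may let $f(c)$ count $0,1,2,\dots$
for a while and choose $j$ and $k$ later.

\subsection{Overview of $\PP_i$}

We apply Lemma~\ref{lem:criterion} to a function $X$ that interleaves $f$ with
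$W_i^f$. An approximation that lies lexicographically to the left of $X$ does no
harm. In particular, when $f(c)$ increases we may ignore the computations this
destroys for numbers above $c$. An approximation can lie to the right of $X$ for
two reasons: $f(c)$ later drops, or a change in $f(c)$ destroys a computation
for a number below $c$. We attach a \emph{token} to each increase of $f(c)$ and
to each such computation, and switch it off when what it stands for is undone.
The set $Z$ of tokens that end up on can then recognize safe approximations.

\subsection{Requirement Interaction}

The difficulty is condition (a). If $f(c)$ returns to $j$ for good, $X$ may look
just as it did when $f(c)$ first equalled $j$. So the tokens that were on then
must be on again, and those that were off must not have been on in between.

For each value of $f(c)$, we list the numbers below $c$ that appear in $J^f$, in
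order of appearance. The list is a \emph{word}. A token is labelled by an
initial segment of the word, and is revived when that segment recurs, unless a
lexicographically smaller word has been completed meanwhile. We choose $j<k$
whose words are equal, with no smaller word between them. Such a pair must
appear, as there are finitely many words. The choice does not mention $i$, so it
serves every $\PP_i$ at once.

\section{Full Construction}\label{sec:full}

\subsection{General Framework}

Let $f_0$ be identically $0$, and let $f_s$ be the approximation at the end of
stage $s$. We keep a finite list of \textbf{modules}, initially empty, whose
$e$-th member (counting from $0$) works for $\RR_e$. A module is named by the
stage $c$ at which it is started, and only module $c$ can change $f(c)$.

At stage $s\ge1$, if some listed module requires attention, the first such module
\textbf{acts}, and all later modules are \textbf{cancelled}, that is, removed
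from the list. Otherwise we start module $s$ and add it to the end of the list.
A module that is never cancelled is \textbf{permanent}.

\subsection{The Module for $\RR_e$}

Let $I_c=[c^-,c)$, where $c^-$ is the predecessor of $c$ on the list, or $0$ if
there is none. Module $c$ holds a \textbf{word}, which is a sequence of distinct
members of $I_c$. Its word at the end of stage $s$ is $u^c_s$, and its
\textbf{value} is $f_s(c)$. A cancelled module keeps its word and value forever.

The module has two kinds of action, \textbf{records} and \textbf{moves}. The
stages from $c$ onward are divided into \textbf{periods}, a new one beginning at
stage $c$ and at each move. Within a period the value is constant and the word
only grows. The longest word held in a period is its \textbf{closing word}. The
periods are \textbf{rounds} $0,1,2,\dots$, possibly followed by one or two
\textbf{replays}. The module starts in round $0$ with the empty word.

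\begin{definition}\label{def:confirm}
Suppose module $c$ works for $\RR_e$, where $e$ indexes $(U,V,\Phi,\Psi)$, and
its current period began at stage $r$. A \textbf{confirmation} at stage $s$ is a
pair of binary strings $\alpha,\beta$, both with length in $(r,s]$, such that
\[
\alpha\preceq U_s,\qquad \beta\preceq V_s^\alpha,\qquad
\alpha\oplus\beta\subseteq\Phi_s(f_{s-1}),\qquad
\Psi_s(\alpha\oplus\beta;c)=f_{s-1}(c).
\]
\end{definition}

\begin{procedure}\label{proc}
Module $c$ requires attention at stage $s$ if one of the following cases applies.
If it acts, it follows the first that does.
\begin{enumerate}
\item \emph{Some $p\in I_c\cap J_s^{f_{s-1}}$ does not occur in its word.}
\textbf{Record} the least such $p$ by appending it to the word.

\item \emph{It is in round $k$ and there is a confirmation.} \textbf{Move} as
follows, writing $w_m$ for the closing word of round $m\le k$. Look for the
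least $j<k$ such that
\begin{equation}\label{eq:agree}
w_j=w_k\qquad\text{and}\qquad w_m\lge w_k\ \text{ whenever } j<m<k.
\end{equation}
If there is none, begin round $k+1$ with value $k+1$ and the empty word.
Otherwise begin the \textbf{replay of round $j$}, with value $j$ and word $w_j$.

\item \emph{It is in the replay of round $j$ and there is a confirmation.}
\textbf{Move} by beginning the \textbf{replay of round $k$}, with value $k$ and
word $w_k$, where $j,k$ are as in \eqref{eq:agree}. The module makes no further
moves, though it may still record.
\end{enumerate}
\end{procedure}

This completes the construction.

\section{Verification}\label{sec:verification}

\subsection{Finite Injury}

\begin{lemma}\label{lem:finite}
Every module acts finitely often, so $f=\lim_s f_s$ exists. Each $\RR_e$ has a
permanent module $c_e$. There is a stage $s_e$ at the end of which the list is
$c_0,\dots,c_e$, and after which none of these modules acts.
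\end{lemma}

\begin{proof}
Module $c$ makes at most $|I_c|$ records in each period. Suppose it has
infinitely many rounds. There are finitely many words, so there is a
$\lle$-least word $w$ that closes infinitely many rounds. Take $j<k$ with
$w_j=w_k=w$ and with $j$ beyond all rounds that close with a smaller word. Then
\eqref{eq:agree} holds, so there is no round $k+1$, a contradiction.

The module $c_0=1$ is permanent. Given $c_e$, let $s_e$ be the last stage at
which it is started or acts. It is then last on the list. No earlier module acts
after $s_e$, since that would cancel $c_e$. So stage $s_e+1$ starts a permanent
module $c_{e+1}$.
\end{proof}

The closing word of a module's last period is its \textbf{final word}. While $c$
is listed, $f_s\res c$ is constant, since any change there cancels $c$. Call $c$
\textbf{true} if this string is $f\res c$. Permanent modules are true.

\begin{lemma}\label{lem:restraint}\leavevmode
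\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d\le s$ is not listed at the end of stage $s$, then
$f_t(d)=f_s(d)$ for all $t\ge s$.
\item Suppose $c$ acts at stage $s$, and $g$ is either $f$ or some $f_t$ with
$t\ge s$. If $g\res(c+1)=f_{s-1}\res(c+1)$, then $g\res s=f_{s-1}\res s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), $d$ is never listed after stage $s$. For (b), only $f(c)$ can change at
stage $s$, and $c$ is last on the list at the end of that stage. So by (a), $g$
agrees with $f_{s-1}$ on $(c,s)$.
\end{proof}

\begin{lemma}\label{lem:R}
Every $\RR_e$ is satisfied.
\end{lemma}

\begin{proof}
Let $c=c_e$, and suppose that $\Phi(f)=U\oplus V^U$ and $\Psi(U\oplus V^U)=f$.
Take $\alpha\preceq U$ and $\beta\preceq V^U$, both longer than the stage at
which the last period of $c$ begins, such that $\Psi(\alpha\oplus\beta;c)=f(c)$
and $\beta\preceq V^\alpha$. This pair is a confirmation at all large stages.
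Since $c$ stops acting, it must have reached its second replay.

Let $t_0<t_1<t_2$ be the stages of the moves that end round $j$, round $k$ and
the first replay. Let $(\alpha_n,\beta_n)$ be a confirmation at $t_n$. By
Definition~\ref{def:confirm}, the lengths of $\alpha_n$ and of $\beta_n$
increase with $n$.

We have $f_{t_2-1}(c)=j=f_{t_0-1}(c)$, so Lemma~\ref{lem:restraint}(b) gives
$\alpha_0\oplus\beta_0\subseteq\Phi(f_{t_2-1})$. Hence $\alpha_0\preceq\alpha_2$
and $\beta_0\preceq\beta_2$. Likewise $f(c)=k=f_{t_1-1}(c)$ gives
$\alpha_1\oplus\beta_1\subseteq\Phi(f)$, and so $\alpha_1\preceq U$. As
$\alpha_1\preceq U_{t_1}$ and $U_{t_1}\subseteq U_{t_2}\subseteq U$, we get
$\alpha_1\preceq U_{t_2}$. Therefore $\alpha_0\preceq\alpha_1\preceq\alpha_2$,
and
\[
V^{\alpha_0}_{t_0}\subseteq V^{\alpha_1}_{t_1}\subseteq V^{\alpha_2}_{t_2}.
\]
The outer two sets both extend $\beta_0$, so the middle one does too, and
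$\beta_0\preceq\beta_1$. Thus
$\alpha_0\oplus\beta_0\subseteq\alpha_1\oplus\beta_1$. But $\Psi$ gives the
values $j$ and $k$ at $c$ from these two oracles, and $j\ne k$.
\end{proof}

\subsection{Correct Periods}

A period of module $c$ is \textbf{correct} if its value is $f(c)$. The last
period is always correct.

\begin{lemma}\label{lem:replay}
Suppose a correct period is not the last, and let $w$ be its closing word. Then
the last period begins with the word $w$, and every later closing word is
$\lge w$.
\end{lemma}

\begin{proof}
Two periods have the same value only if one is the replay of the other. So the
given period is round $j$ or round $k$ of \eqref{eq:agree}, the last period is
its replay, and $w=w_j=w_k$. Later rounds close with words $\lge w$ by
\eqref{eq:agree}, and both replays begin with $w$.
\end{proof}

\begin{lemma}\label{lem:records}
If $c$ is true, then $J^f$ contains every number that $c$ records in a correct
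period, and every entry of its final word. If $c$ is permanent, the entries of
its final word are exactly the members of $J^f\cap I_c$.
\end{lemma}

\begin{proof}
If a true module $c$ records $p$ at a stage $s$ of a correct period, then
$f_{s-1}\res s=f\res s$ by Lemma~\ref{lem:restraint}(b), so $p\in J^f$. Each
entry of the final word was recorded in the last period or in the round which
that period replays, and both are correct. If $c$ is permanent, a member of
$J^f\cap I_c$ missing from its final word would make it require attention at all
large stages, contrary to Lemma~\ref{lem:finite}.
\end{proof}

\subsection{Tokens}

Fix $i$. Let $P=\{\langle i,z\rangle:z\in\omega\}$ and $W=J^f\cap P$, and define
\[
X(2p)=f(p),\qquad X(2p+1)=W(p).
\]
Then $X\Teq f\oplus W_i^f$. We check the two conditions of
Lemma~\ref{lem:criterion} for $X$.

\begin{definition}\label{def:token}
A stage $\nu$ is a \textbf{token} of module $c$ in either of the following cases.
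\begin{itemize}
\item At stage $\nu$, module $c$ begins a round $m>0$. This \textbf{round token}
is \textbf{on} at stage $t\ge\nu$ if $f_t(c)\ge m$.
\item At stage $\nu$, module $c$ records a member of $P$. This \textbf{word
token} has \textbf{label} $u=u^c_\nu$. It is \textbf{on} at stage $t\ge\nu$ if
\begin{enumerate}[label=(\roman*)]
\item $u\preceq u^c_t$, and
\item $u\lle w$ for the closing word $w$ of each period that $c$ ends by a move
at a stage in $(\nu,t]$.
\end{enumerate}
\end{itemize}
A token is \textbf{off} when it is not on. Let $Z_t$ be the set of tokens
$\nu\le t$ that are on at stage $t$.
\end{definition}

The sequence $(Z_t)$ is computable. A token changes status only when its module
acts, so $Z=\lim_t Z_t$ exists. Note that once (ii) fails, it fails forever.

\begin{lemma}\label{lem:decide}
Given $\nu$ and $t$, $X$ can compute a stage $s\ge t$ that decides $\nu$.
\end{lemma}

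\begin{proof}
If $\nu$ is not a token, take $s=t$. If it is a token of $c$, use $X$ to search
for $s\ge\max(\nu,t)$ such that either $c$ has been cancelled by stage $s$, or
\[
f_s\res(c+1)=f\res(c+1)\quad\text{and}\quad
\text{every member of $W\cap I_c$ occurs in $u^c_s$.}
\]
The search halts by Lemma~\ref{lem:records}. If $c$ has been cancelled by stage
$s$, then $\nu$ never changes status again and we are done. Otherwise $c$ is
true and $s$ lies in a correct period $\pi$.

Suppose $\nu$ is a round token. Since $f_s(c)=f(c)$, if $\nu$ is on at $s$ then
$\nu\in Z$. If it is off at $s$, the value of $c$ has dropped, so $\pi$ is the
first replay. A second replay would have a different value, so $\pi$ is the last
period and $\nu$ stays off.

Now suppose $\nu$ is a word token, whose label $u$ ends with $p\in P$. Within
$\pi$, its status can change only when $p$ is recorded. If that happened after
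stage $s$, Lemma~\ref{lem:records} would give $p\in W\cap I_c$. Then $p$ would
already occur in $u^c_s$ and could not be recorded again in $\pi$. So the status
of $\nu$ is constant from $s$ through the rest of $\pi$. If $\pi$ is the last
period, we are done. Otherwise let $w$ be its closing word, and apply
Lemma~\ref{lem:replay} in each of three cases.
\begin{description}
\item[Case $u\preceq w$.] Clause (i) holds at the end of $\pi$ and throughout the
last period. All closing words from $\pi$ onward are $\lge w\lge u$, so the truth
value of (ii) does not change after $s$. If (ii) holds, then $\nu\in Z_s\cap Z$.
If it fails, $\nu$ is off from $s$ onward.

\item[Case $w\llt u$.] Clause (i) fails at the end of $\pi$, and (ii) fails at
all later stages. So $\nu$ is off from $s$ onward.

\item[Case $u\llt w$ and $u\not\preceq w$.] By \eqref{eq:lex}, no closing word
from $\pi$ onward extends $u$. So (i) fails from $s$ onward.
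\end{description}
In every case $s$ decides $\nu$.
\end{proof}

Let $d$ be the last module on the list at the end of stage $s\ge1$. The intervals
$I_c$ of the listed modules partition $[0,d)$. Define a string $X_s$ of length
$2d$ by
\[
X_s(2p)=f_s(p),\qquad
X_s(2p+1)=
\begin{cases}
1&\text{if $p\in P$ and $p$ occurs in $u^c_s$ for some listed $c$,}\\
0&\text{otherwise.}
\end{cases}
\]
The set $S=\{X_s: s\ge1\text{ and }Z_s\subseteq Z\}$ is r.e.\ in $Z$.

\begin{lemma}\label{lem:left}
$S$ contains infinitely many initial segments of $X$, and
$\sigma\lle X\res|\sigma|$ for all $\sigma\in S$.
\end{lemma}

\begin{proof}
Let $s=s_e$ be as in Lemma~\ref{lem:finite}. No module started by stage $s$ acts
later, so $Z_s\subseteq Z$. The listed modules are permanent and hold their final
words, so $X_s=X\res2c_e$ by Lemma~\ref{lem:records}. This proves the first claim.

For the second, suppose that $Z_s\subseteq Z$ and that $X_s(n)>X(n)$ at the first
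place $n$ where $X_s$ and $X$ differ. If $n=2p$, then $f_s(p)>f(p)$. The token
for round $f_s(p)$ of module $p$ is then in $Z_s\setminus Z$, which is impossible.

So $n=2p+1$, where $p\in P\setminus W$ occurs in $u^c_s$ for some listed $c$. We
have $f_s\res(p+1)=f\res(p+1)$. Since $c^-\le p<c$, no listed module lies in
$(p,c)$, and Lemma~\ref{lem:restraint}(a) gives $f_s\res c=f\res c$. Thus $c$ is
true.

Let $\nu$ be the last stage $\le s$ at which $c$ recorded $p$. We claim that the
token $\nu$ is on at $s$. This is clear if $\nu$ and $s$ lie in the same period.
If not, then $s$ lies in a replay, $p$ occurs in the word $w_k$ of
\eqref{eq:agree}, and $\nu$ lies in round $k$. The label of $\nu$ is then an
initial segment of $w_k$. Every word held by $c$ from the end of round $k$ onward
extends $w_k$, so (i) and (ii) hold, as claimed.

Hence $\nu\in Z$. By (i), $p$ occurs in the final word of $c$, so $p\in J^f$ by
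Lemma~\ref{lem:records}. This contradicts $p\in P\setminus W$.
\end{proof}

\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:decide} and~\ref{lem:left} are the two hypotheses of
Lemma~\ref{lem:criterion}, so every $\PP_i$ is satisfied. Taking $i$ with
$W_i^f=\emptyset$, we obtain a $3$-REA set $A\Teq f$. By Lemma~\ref{lem:finite},
$A$ is $\Delta^0_2$. By Lemma~\ref{lem:R}, its degree contains no $2$-REA set,
and hence no $m$-REA set with $m<3$. So $A$ is properly $3$-REA.

Finally, each $W_e^A$ is r.e.\ in $f$, and so equals $W_i^f$ for some $i$. Then
$A\oplus W_e^A\Teq f\oplus W_i^f$ has $3$-REA degree, and is not properly
$4$-REA.
\end{proof}

\begin{remark}
The set $A$ is low and has $3$-r.e.\ degree. Indeed, $\emptyset'$ can find the
stages $s_e$ one after another, and so computes $J^f$ by
Lemma~\ref{lem:records}. Also $f\Teq\{\langle c,m\rangle:m<f(c)\}$, and a pair
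enters this set at most once during the rounds of $c$ and changes at most once
at each replay.
\end{remark}

\end{document}
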